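\documentclass{article}
\usepackage{amssymb, amsmath, amsthm}

\newcommand{\on}{\operatorname}
\newcommand{\Sym}{\on{Sym}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Ac}{{\mathcal A}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\Fc}{{\mathcal F}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\Nc}{{\mathcal N}}
\newcommand{\Oc}{{\mathcal O}}
\newcommand{\Zc}{{\mathcal Z}}
\newcommand{\aen}{{\mathfrak a}}
\newcommand{\ken}{{\mathfrak k}}
\newcommand{\len}{{\mathfrak l}}
\newcommand{\pen}{{\mathfrak p}}
\newcommand{\qen}{{\mathfrak q}}
\newcommand{\sen}{{\mathfrak s}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\tl}{{\tilde\lambda}}
\newcommand{\pf}{\noindent{\sl Proof: }}

\numberwithin{equation}{subsection}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
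\newtheorem{Defi}[equation]{Definition}
\newtheorem{rems}[equation]{Remarks}
\newtheorem{exas}[equation]{Examples}

\title{Supersymmetric deformations in four dimensions are unobstructed.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a supersymmetric gauge theory or supergravity of massless fields in four dimensions, we prove that every Lorentz invariant contact vertex with at least four fields which is invariant under linearized supersymmetry can be completed to a local supersymmetric action, to all orders in the fields and in the couplings. The coefficients of such vertices can be prescribed independently. In particular, every Lorentz invariant first order supersymmetric deformation of $\Nc=4$ Yang--Mills theory by irrelevant operators, and of $\Nc=8$ supergravity by terms with more than four derivatives, extends to a formal deformation. The proof embeds the obstructions into the first cohomology of homogeneous vector bundles on the flag variety $\on{Fl}(2,n-2;n)$, which vanishes by Bott's theorem.
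\end{abstract}

\tableofcontents

\addtocounter{section}{-1}

\section{Introduction.}

Let $S$ be the action of a supersymmetric theory of massless fields on four-dimensional Minkowski space, and let $\ell$ be a local vertex which is invariant under the supersymmetry of the free theory. The best known examples are the vertices $F^4$ in $\Nc=4$ Yang--Mills theory and $R^4$ in $\Nc=8$ supergravity. The sum $S+t\ell$ is not supersymmetric, and one tries to correct the action and the transformation laws, order by order in the fields and in $t$. This is the {\em Noether procedure}. It has infinitely many steps, and each of them may be obstructed.

When the supersymmetry algebra closes off shell, the problem can be avoided by working in superspace. For the maximally supersymmetric theories no such formulation with finitely many fields is known. It is an old question which of their linearized invariants have a full completion, and whether the existence of a completion forces nonlinear relations among the coefficients of different invariants.

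\vskip .2cm

In this paper we answer the question, for any number of supersymmetries. Our main result, Theorem \ref{thm-class}, says that every linearized invariant with at least four fields has a completion, and that there are no relations: such invariants are free coordinates on the set of deformations. It is deduced from Theorem \ref{thm-noether}, by which a Noether procedure that has been carried out through the fifth order in the fields and ghosts can be continued indefinitely. For maximal supersymmetry we obtain Theorem \ref{thm-max}: every Lorentz invariant first order deformation of $\Nc=4$ Yang--Mills theory of dimension $>4$, and of $\Nc=8$ supergravity with more than four derivatives, extends to all orders. All actions are understood as formal power series around the Minkowski vacuum.

\vskip .2cm

Much is known at first order in $t$. Deformations of maximal Yang--Mills theory were classified in \cite{DHHK, MS, CLWY1, CDI}. In $\Nc=8$ supergravity, linearized invariants were constructed in \cite{Ka, HST} and studied by on-shell methods in \cite{EFK2}. Invariants which are nonlinear in the fields, but still of first order in $t$, come from integrals over the full superspace \cite{HL, Ka} or from dimensional reduction \cite{BHS}. For $\Nc=1$ supergravity there is a cohomological classification \cite{Br}.

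Beyond first order, the closest work known to us is that of Movshev and Schwarz \cite{MS}, who discuss the extension of infinitesimal deformations of ten-dimensional Yang--Mills theory to formal ones, and that of Chang, Lin, Wang and Yin \cite{CLWY1, CLWY2}. The latter authors consider the extension problem in various dimensions and, following \cite{CK}, construct an all-order Born--Infeld deformation in pure spinor superspace. The use of the cohomology of the supersymmetry algebra with coefficients in local operators is taken from these papers and from \cite{Br}.

More recently, Elvang, Herderschee and Morales \cite{EHM} found that maximal supersymmetry {\em together with a parity condition} on six-scalar amplitudes does impose nonlinear relations on the quartic couplings. See \cite{B+} for gravity and \cite{Sh, Su, HWWZ} for proofs to all orders. They also observed that, to the order computed, their six-point identities give no relations when the parity condition is dropped \cite[footnote 3]{EHM}. Corollary \ref{cor-quartic} shows that supersymmetry alone gives none, at any order and for any number of particles.

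\vskip .2cm

The reason for the absence of obstructions is geometric. For generic momenta of $n$ massless particles the supercharges act freely, so their cohomology is controlled by a vector bundle. Modulo the Lorentz group and scalings, the space of generic momentum spinors is the flag variety $\on{Fl}(2,n-2;n)$; see \cite{HM, EPS} for this point of view, and \cite{EFK1} for the solution of the Ward identities which describes the bundle. Lorentz invariance forces the two tautological bundles of rank 2 to enter only through their determinants. Bott's theorem then leaves no cohomology in odd degrees.

\vskip .2cm

Section 1 recalls the master equation and fixes the class of theories. Section 2 contains the vanishing theorem. In Section 3 we relate it to the cohomology of local functionals, and in Section 4 we prove the main results: first for general theories, then for maximal supersymmetry.


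\section{Supersymmetric actions.}

\subsection{Local functionals.}

We use the formalism of Batalin and Vilkovisky, see \cite{BH, BBH}, with constant ghosts for rigid symmetries as in \cite{BHW}. We work over $\CC$, and $\Sym$ means the symmetric algebra in the super sense.

Let $L=SL_2\times SL_2$ be the Lorentz group, $\len$ its Lie algebra, $\pen$ the space of translations and $D=\Sym(\pen)=\CC[\partial_1,\dots,\partial_4]$. Let $\qen$ be the odd vector space spanned by the supercharges $Q^A_\alpha$, $\tilde Q_{\dot\alpha A}$, where $\alpha,\dot\alpha=1,2$ and $A=1,\dots,\Nc$. Let $K$ be a connected reductive group, the gauge group of the vector fields, and $\ken$ its Lie algebra. We treat in parallel the {\em rigid case} (gauge theory) and the {\em local case} (supergravity).

Let $J_0$ be the free $D$-module generated by finitely many fields and ghosts $\Phi^a$ and their antifields $\Phi_a^*$. It is graded by parity and by the ghost number. In the local case we put $J=J_0$. In the rigid case $J$ is the direct sum of $J_0$ and the span of even constants $\eps^i$ of ghost number 1, dual to a basis of $\qen$ and annihilated by the $\partial_\mu$. We put
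$$\Ac_N=\Sym^N(J),\qquad \Fc_N=\Ac_N\Big/\sum_\mu\partial_\mu\Ac_N,\qquad \Fc=\prod_N\Fc_N .$$
Elements of $\Fc$ are called {\em local functionals}, and $N$ is called the {\em degree}. We write $F_N$ for the components of $F$, and $F=O(N)$ if those of degree $<N$ vanish.

The antibracket is an odd Lie bracket of ghost number 1 on $\Fc$, with $(\Fc_a,\Fc_b)\subset\Fc_{a+b-2}$. In the rigid case it is linear over $\CC[\eps]$. The operator $(F,-)$ is induced by a derivation of $\Sym(J)$ commuting with the $\partial_\mu$. For $\xi\in\pen\oplus\ken$ let $R_\xi\in\Fc_2$ be the functional which generates the corresponding translation or linear transformation of the fields. For $\xi\in\pen$ it is central in $\Fc$.

Put $Z=0$ in the local case. In the rigid case let $Z\in\Fc_4$ be the central element $R_\xi$, where $\xi^{\alpha\dot\alpha}=\eps^\alpha_A\tilde\eps^{\dot\alpha A}$, with the sign dictated by the supersymmetry algebra. For an even functional $S$ of ghost number 0 we write
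\begin{equation}\label{eq-master}
z(S)=\tfrac12(S,S)+Z .
\end{equation}
The {\em master equation} is $z(S)=0$. The part of a solution which is free of antifields is a Lagrangian. The other parts describe its gauge and supersymmetry transformations and the closure of their algebra modulo the field equations. As $Z$ is central, the Jacobi identity gives, for any $S$,
\begin{equation}\label{eq-bianchi}
(S,z(S))=0,\qquad (S,(S,F))=(z(S),F).
\end{equation}

We fix a reductive group $G\supset L\times K$ of linear symmetries of all these data. One can take $G=L\times K$, or include R-symmetries which act linearly on the fields.

\subsection{Massless multiplets.}

Let $W=\bigoplus_{h\in\frac12\ZZ}W_h$ be a finite-dimensional space graded by helicity, with $W_h$ of parity $2h$. Suppose that $W$ is a module over the Clifford algebra with odd generators $q^A$, $\tilde q_A$, of helicities $\frac12$ and $-\frac12$, whose only nonzero anticommutators are $[q^A,\tilde q_B]=\delta^A_B$. Let $\lambda_\alpha$, $\tl_{\dot\alpha}$ be four even variables, and let $\CC[\lambda,\tl]_{a,b}$ be the space of polynomials of bidegree $(a,b)$. It is an irreducible representation of $L$, which we call {\em of type} $(a,b)$. The {\em massless multiplet} associated to $W$ is the space
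\begin{equation}\label{eq-V}
V=\bigoplus_h\ \bigoplus_{a-b=2h}\CC[\lambda,\tl]_{a,b}\otimes W_h
\end{equation}
with the operators
$$\partial_{\alpha\dot\alpha}=\lambda_\alpha\tl_{\dot\alpha},\qquad Q^A_\alpha=\lambda_\alpha q^A,\qquad \tilde Q_{\dot\alpha A}=\tl_{\dot\alpha}\tilde q_A .$$
We do not assume that $W$ is irreducible. We suppose that $K$ acts on $V$, commuting with $L$ and with these operators. The space of $n$-particle {\em contact vertices} is
$$M_n=\Sym^n(V)\Big/\sum_\mu\partial_\mu\Sym^n(V).$$
On $M_n$ the supercharges anticommute, so $M_n$ is a module over the abelian Lie super-algebra $\qen$. The space of {\em linearized invariants} is
\begin{equation}
I_n=\{\ell\in M_n^G\ |\ \qen\cdot\ell=0\}.
\end{equation}

\subsection{Admissible actions.}

Let $S=S_2+S_3+\cdots$ be an even $G$-invariant functional of ghost number 0 with $z(S)=O(4)$. We denote by $s_0$, $s_1$ the operators $(S_2,-)$, $(S_3,-)$, as well as the corresponding derivations of $\Sym(J)$. Then $s_0^2=0$ and $s_0s_1+s_1s_0=0$. So $s_1$ induces a derivation $d$ of the algebra
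$$H^\bullet(\Sym(J),s_0)=\Sym H^\bullet(J,s_0).$$

Let $\gamma^a$ be the ghosts of the vector fields. In the local case let $c^\mu$ and $\eps^i$ be the ghosts of diffeomorphisms and of local supersymmetry. We put
$$\aen=\ken,\quad \sen=\qen\quad\text{(rigid case)};\qquad \aen=\pen\oplus\ken,\quad \sen=\len\ltimes\qen\quad\text{(local case)}.$$
For $\xi\in\aen$ let $\iota_\xi$ be the corresponding partial derivative with respect to the undifferentiated ghosts $c^\mu$, $\gamma^a$. It commutes with the $\partial_\mu$, lowers the degree by 1, is a derivation of the antibracket and annihilates $Z$.

\begin{Defi}\label{def-adm}
We say that $S$ is {\em admissible} if the following conditions hold.

(A1) $H^0(J,s_0)$ is a massless multiplet $V$, and $H^k(J,s_0)=0$ for $k\neq 0,1$. The space $\Gamma=H^1(J,s_0)$ has a basis formed by the classes of $\gamma^a$, $\eps^i$ and, in the local case, of $c^\mu$ and $\omega_{\mu\nu}=\partial_{[\mu}c_{\nu]}$. In $\Gamma$ we have $\partial_\mu c_\nu=\omega_{\mu\nu}$, and the $\partial_\mu$ annihilate $\gamma,\eps,\omega$. The group $K$ fixes $\eps$ and $\omega$.

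(A2) Let $\Gamma'\subset\Gamma$ be spanned by the $\eps$'s and $\omega$'s, so that $\Sym(\Gamma')$ is the cochain algebra of $\sen$. On $\Sym(V)\otimes\Sym(\Gamma')$ we have
$$d=c^\mu\partial_\mu+\gamma^aT_a+d_\sen .$$
Here the $T_a$ give the action of $\ken$, the operator $d_\sen$ is given by the Chevalley--Eilenberg formula for $\sen$, and the first term is absent in the rigid case.

(A3) For each $\xi\in\aen$ there is $w=O(2)$ such that $\iota_\xi S=R_\xi+(S,w)+O(4)$.
\end{Defi}

Thus (A1) describes the free theory. Conditions (A2) and (A3) say that the gauge transformations preserving the vacuum act as the expected global symmetries. Only $S_2,S_3,S_4$ are involved. By (A3) we have $\iota_\xi S_2=0$, so $\iota_\xi$ anticommutes with $s_0$.

\begin{exas}\label{exas}
(a) Condition (A1) is the standard description of the local cohomology of the free massless fields of spin $\leqslant 2$. The space $V$ is spanned by the scalars, the spinors, the linearized curvatures and their derivatives, modulo the free field equations, while $\Gamma$ is dual to the space of gauge parameters fixing the vacuum. See \cite{BBH} for spin 1, \cite{BE} for spin $3/2$, \cite{BDGH} for spin 2, and \cite[\S 5.10]{PR} for the form \eqref{eq-V}. Every element of $M_n$ is represented by a polynomial in these fields, without ghosts or antifields. We denote such a representative by the same letter.

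\vskip .2cm

(b) $\Nc=4$ Yang--Mills theory with gauge group $K$ has a polynomial admissible solution of the rigid master equation \cite{BBOW, ESW}. Here $W=\Lambda(\CC^4)\otimes\ken$, with helicities from $-1$ to $1$.

\vskip .2cm

(c) Ungauged $\Nc=8$ supergravity \cite{CJ}, expanded around flat space and completed by antifields in the usual way \cite{dWvH, BBH}, gives an admissible solution of the local master equation. Here $W=\Lambda(\CC^8)$, with helicities from $-2$ to $2$, and $K$ is a torus of rank 28 acting trivially. The same applies to the other ungauged Poincar\'e supergravities with massless matter.

In (b) and (c) the undifferentiated ghosts $c$, $\gamma$ occur only in the terms which describe the action of diffeomorphisms and gauge transformations on the fields and ghosts. So $\iota_\xi S=R_\xi$.
\end{exas}


\section{Supersymmetry and the flag variety.}

\subsection{The kinematic scheme.}

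Let $B_n$ be the polynomial ring in $4n$ variables $\lambda_{i\alpha}$, $\tl_{i\dot\alpha}$, $i=1,\dots,n$. We regard $\lambda$ as a pair of vectors in $\CC^n$ and $\tl$ as a pair of covectors. Let $X_n$ be the affine scheme defined by the four equations of momentum conservation
$$P_{\alpha\dot\alpha}=\sum_i\lambda_{i\alpha}\tl_{i\dot\alpha}=0 .$$
The locus in $X_n$ where $\lambda$ has rank $r$ is a vector bundle of rank $2(n-r)$ over the variety of $2\times n$ matrices of rank $r$. So, when nonempty, it is irreducible of dimension
\begin{equation}\label{eq-dim}
4n-4\quad(r=2),\qquad 3n-1\quad (r=1),\qquad 2n\quad(r=0).
\end{equation}
The same holds for $\tl$. Therefore $X_n$ has codimension $2$ for $n=1$, codimension $3$ for $n=2$, and is a complete intersection of codimension 4 for $n\geqslant 3$.

The condition $a-b=2h$ in \eqref{eq-V} is invariance under an action of $\CC^*$. Hence $\Sym^n(V)$ and $M_n$ are the spaces of invariants of the reductive group $(\CC^*)^n\rtimes\mathfrak S_n$ in
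\begin{equation}\label{eq-summand}
B_n\otimes W^{\otimes n}\qquad\text{and}\qquad \Oc(X_n)\otimes W^{\otimes n}
\end{equation}
respectively. This group commutes with $L$, with the supercharges, and with $\partial_{\alpha\dot\alpha}=P_{\alpha\dot\alpha}$. So the invariants are direct summands, compatibly with all these operators.

For a $D$-module $Y$ let $H_i(\partial;Y)=\on{Tor}^D_i(Y,\CC)$ be its Koszul homology.

\begin{lem}\label{lem-koszul}
Let $Y$ be a finite-dimensional $D$-module on which the $\partial_\mu$ are nilpotent. If $i\geqslant1$ and $H_i(\partial;\Sym^n(V)\otimes Y)\neq0$, then
$$n=0,\ i\leqslant4,\qquad\text{or}\qquad n=1,\ i\leqslant 2,\qquad\text{or}\qquad n=2,\ i=1 .$$
In particular, $n+i\leqslant 4$.
\end{lem}

\pf Filtering $Y$, we reduce to $Y=\CC$, and then, by \eqref{eq-summand}, to the Koszul homology of the four elements $P_{\alpha\dot\alpha}\in B_n$. This vanishes in degrees $i>4-\on{codim}X_n$, see \cite[Th.~1.6.17]{BrH}. \qed

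\subsection{Reminder on Bott's theorem.}

Let $n\geqslant 5$, and let $\on{Fl}$ be the variety of flags $A\subset B\subset\CC^n$ with $\dim A=2$ and $\dim B=n-2$. We denote the tautological bundles by the same letters, and put $E=B/A$. For integers $a,b$ and a non-increasing sequence of integers $\mu=(\mu_1,\dots,\mu_{n-4})$ consider the bundle
\begin{equation}\label{eq-bundle}
\det(\CC^n/B)^{\otimes b}\otimes\Sigma^\mu E\otimes\det(A)^{\otimes a},
\end{equation}
where $\Sigma^\mu$ is the Schur functor, and the sequence
$$\nu=(b,b,\mu_1,\dots,\mu_{n-4},a,a)+(n,n-1,\dots,1).$$
Bott's theorem (\cite{Bo}, see also \cite[\S 4.1]{We}) says the following. If $\nu$ has two equal entries, then \eqref{eq-bundle} has no cohomology. Otherwise its cohomology is concentrated in one degree, equal to the number of inversions of $\nu$, i.e., of pairs $i<j$ with $\nu_i<\nu_j$.

\begin{lem}\label{lem-bott}
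The bundles \eqref{eq-bundle} have no cohomology in odd degrees.
\end{lem}

\pf We can assume that the entries of $\nu$ are distinct. There are no inversions inside the three blocks, of lengths $2$, $n-4$, $2$. The first block consists of two consecutive integers, so any other entry forms an inversion either with both of them or with neither. The same is true for an entry of the middle block and the two entries of the last block. So the number of inversions is even. \qed

\subsection{The vanishing theorem.}

\begin{thm}\label{thm-van}
For any massless multiplet and any $n\geqslant 5$ we have
$$H^1(\qen;M_n)^L=0 .$$
\end{thm}

\pf The space $W^{\otimes n}$ is a module over the Clifford algebra with generators $q_i^A,\tilde q_{iA}$. So it is a direct sum of copies of the Fock module $\Lambda=\Lambda(\CC^n\otimes\CC^\Nc)$. By \eqref{eq-summand} it is enough to show that
$$H^1(\qen;\Oc(X_n)\otimes\Lambda)^L=0.$$
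Here $Q_\alpha^A$ is the exterior multiplication by $\lambda_\alpha\otimes e^A$, and $\tilde Q_{\dot\alpha A}$ is the contraction with $\tl_{\dot\alpha}\otimes e_A$, where $(e^A)$, $(e_A)$ are the standard dual bases. The group $L$ acts trivially on $\Lambda$.

Let $U\subset X_n$ be the open set where both $\lambda$ and $\tl$ have rank 2. By \eqref{eq-dim} its complement has codimension $n-3\geqslant2$. Since $X_n$ is a complete intersection, it is Cohen--Macaulay, and therefore $\Oc(U)=\Oc(X_n)$. Taking for $A$ the span of $\lambda$ and for $B$ the kernel of $\tl$, we get a principal $GL_2\times GL_2$-bundle $\pi:U\to\on{Fl}$.

Consider on $U$ the complex of sheaves $\Cc^\bullet=C^\bullet(\qen;\Oc_U\otimes\Lambda)$. Locally on $U$ we can choose a basis of $\CC^n\otimes\Oc_U$ consisting of the two vectors $\lambda_\alpha$, of $n-4$ further sections of $B$, and of two vectors dual to the $\tl_{\dot\alpha}$. In such a basis the supercharges are constant operators, namely exterior multiplications by $2\Nc$ generators of $\Lambda$ and contractions with $2\Nc$ other generators. They make $\Lambda$ a free, hence injective, module over the exterior algebra $U(\qen)$. So $\Cc^\bullet$ is a resolution of the sheaf of invariants
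$$\Hc=\pi^*\bigl(\det(A)^{\otimes\Nc}\otimes\Lambda(E\otimes\CC^\Nc)\bigr).$$
Let $\Zc^1\subset\Cc^1$ be the sheaf of cocycles. The exact sequence $0\to\Hc\to\Cc^0\to\Zc^1\to0$ and the equality $\Oc(U)=\Oc(X_n)$ give an $L$-equivariant embedding
$$H^1(\qen;\Oc(X_n)\otimes\Lambda)=\on{Coker}\bigl\{H^0(U,\Cc^0)\to H^0(U,\Zc^1)\bigr\}\ \hookrightarrow\ H^1(U,\Hc).$$
The morphism $\pi$ is affine, and $(\pi_*\Oc_U)^L$ is the direct sum of the line bundles $\det(\CC^n/B)^{\otimes b}\otimes\det(A)^{\otimes a}$, $a,b\in\ZZ$. Further, $\Lambda(E\otimes\CC^\Nc)$ is a direct sum of Schur functors of $E$. Since $L$ is reductive, $H^1(U,\Hc)^L$ is a direct sum of the first cohomology groups of bundles \eqref{eq-bundle}. It vanishes by Lemma \ref{lem-bott}. \qed

\begin{cor}\label{cor-van}
For $n\geqslant5$, every $L$-invariant $1$-cocycle of $\sen$ with values in $M_n^K$ is a coboundary.
\end{cor}

\pf The module $M=M_n^K$ is a direct summand of $M_n$, which settles the case $\sen=\qen$. For $\sen=\len\ltimes\qen$ we use the exact sequence
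$$H^1(\len;M^\qen)\longrightarrow H^1(\sen;M)\longrightarrow H^1(\qen;M)^L .$$
Its first term vanishes by Whitehead's lemma, as $M^\qen$ is a direct sum of finite-dimensional $\len$-modules. \qed


\section{Cohomology of the free theory.}

In this section $S$ is admissible, and the cohomology of $\Ac_N$ and $\Fc_N$ is taken with respect to $s_0$.

\subsection{Contact vertices and ghosts.}

By (A1) we have $H^k(\Ac_{n+k})=\Sym^n(V)\otimes\Sym^k(\Gamma)$. Put
$$C_n^k=H_0\bigl(\partial;\Sym^n(V)\otimes\Sym^k(\Gamma)\bigr).$$
Thus $C_n^0=M_n$, and $C_n^k=0$ for $k<0$. The projection $\Ac_{n+k}\to\Fc_{n+k}$ induces a map
$$e:C_n^k\longrightarrow H^k(\Fc_{n+k}).$$
It takes the operator $d:C^k_n\to C_n^{k+1}$ to the operator induced by $s_1$, and commutes with the $\iota_\xi$.

\begin{prop}\label{prop-edge}
The map $e$ is bijective for $n\geqslant5$ and injective for $n=4$. In particular, $H^{-1}(\Fc_N)=0$ for $N\geqslant4$.
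\end{prop}

\pf Put $N=n+k$. In the rigid case the polynomials in $\eps$ alone form a direct summand of the complex $\Ac_N$, on which there is nothing to prove, and we discard it. For $r\geqslant1$ the $D$-module $\Sym^r(J_0)$ is a direct summand of the free module $J_0^{\otimes r}$. So we have a bounded complex of projective $D$-modules, and a spectral sequence
\begin{equation}\label{eq-ss}
H_i\bigl(\partial;\Sym^{n'}(V)\otimes\Sym^{k'}(\Gamma)\bigr)\ \Longrightarrow\ H^{k'-i}(\Fc_N),\qquad n'+k'=N,
\end{equation}
whose edge map is $e$. The cokernel of $e$ is controlled by the terms with $i\geqslant1$ of total degree $k$, and the kernel by those of total degree $k-1$. For these terms $n'+i$ is equal to $n$ and to $n+1$ respectively. It remains to apply Lemma \ref{lem-koszul}. \qed

\begin{lem}\label{lem-sub}
Let $n\geqslant3$.

(a) The natural map $C^k(\sen;M_n)=M_n\otimes\Sym^k(\Gamma')\to C_n^k$ is injective. For $k=1$ its image is the common kernel of the operators $\iota_\xi:C^1_n\to M_n$, $\xi\in\aen$.

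(b) On $C^k(\sen;M_n^K)$ the operator $d$ is the Chevalley--Eilenberg differential. In particular, $I_n=\{\ell\in M_n^G\ |\ d\ell=0\}$.
\end{lem}

\pf (a) By Lemma \ref{lem-koszul}, the functor $Y\mapsto H_0(\partial;\Sym^n(V)\otimes Y)$ is exact on finite-dimensional nilpotent $D$-modules. We apply it to the embedding $\Sym^k(\Gamma')\subset\Sym^k(\Gamma)$. For $k=1$ the quotient is the trivial $D$-module dual to $\aen$, and the projection onto it is given by the $\iota_\xi$.

(b) In the formula of (A2) the second term vanishes on $K$-invariants. The first one takes an element $x$ to $c^\mu\partial_\mu x$, which equals $\partial_\mu(c^\mu x)$ because $\partial_\mu c^\mu=0$ in $\Gamma$. So it vanishes in $C_n^{k+1}$. \qed

\subsection{The obstruction space.}

\begin{prop}\label{prop-linear}
Let $N\geqslant6$, and let $z\in\Fc_N$ be a $G$-invariant $s_0$-cocycle of ghost number $1$. Suppose that $s_1z$ and all the $\iota_\xi z$, $\xi\in\aen$, are $s_0$-exact. Then
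$$z=s_1\ell+s_0u,\qquad s_0\ell=0,$$
for some $G$-invariant $\ell\in\Fc_{N-1}$ and $u\in\Fc_N$ of ghost number $0$.
\end{prop}

\pf Put $n=N-1\geqslant5$. By Proposition \ref{prop-edge}, the class of $z$ comes from a unique $G$-invariant element $\zeta\in C_n^1$, and we have $d\zeta=0$ and $\iota_\xi\zeta=0$. By Lemma \ref{lem-sub}, $\zeta$ is an $L$-invariant 1-cocycle of $\sen$ with values in $M_n^K$. By Corollary \ref{cor-van}, $\zeta=d\ell$ for a contact vertex $\ell$. Then $z-s_1\ell=s_0u$ for some $u$. As $G$ is reductive and commutes with $s_0$ and $s_1$, we can replace $\ell$ and $u$ by their $G$-invariant components. \qed


\section{Deformations.}

\subsection{The Noether procedure.}

\begin{thm}\label{thm-noether}
Let $S$ be admissible, and let $z(S)=O(N)$ with $N\geqslant6$. Then there is an admissible solution $S'$ of the master equation such that $S'-S=O(N-1)$.
\end{thm}

We write $z=z(S)$. We first show that the obstruction has no component along the translations and the gauge group.

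\begin{lem}\label{lem-iota}
For every $\xi\in\aen$ the functional $\iota_\xi z_N$ is $s_0$-exact.
\end{lem}

\pf Let $w$ be as in (A3), and put $y=\iota_\xi S-R_\xi-(S,w)$. It has ghost number $-1$, and $y=O(4)$. We have $(S,\iota_\xi S)=\pm\iota_\xi z$. Next, $(S,R_\xi)=0$, because $S$ is invariant under translations and under $K$. Finally, $(S,(S,w))=(z,w)=O(N)$ by \eqref{eq-bianchi}. Therefore
\begin{equation}\label{eq-y}
(S,y)=\pm\,\iota_\xi z_N+O(N).
\end{equation}
Suppose that $y=O(m)$ with $4\leqslant m\leqslant N-2$. As $\iota_\xi z_N$ has degree $N-1$, we get $s_0y_m=0$. By Proposition \ref{prop-edge}, $y_m=s_0v$ with $v\in\Fc_m$. Replacing $y$ by $y-(S,v)$ makes $y=O(m+1)$ and preserves \eqref{eq-y}, since $(S,(S,v))=(z,v)=O(N)$. After finitely many steps $y=O(N-1)$, and then \eqref{eq-y} gives $\iota_\xi z_N=\pm s_0y_{N-1}$. \qed

\vskip .2cm

\noindent{\sl Proof of the theorem:} The components of degrees $N$ and $N+1$ of the identity $(S,z)=0$ are
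$$s_0z_N=0,\qquad s_1z_N+s_0z_{N+1}=0 .$$
Together with Lemma \ref{lem-iota}, they allow us to apply Proposition \ref{prop-linear}. So $z_N=s_1\ell+s_0u$ with $s_0\ell=0$, and we can take $\ell$ and $u$ even. Put $S^+=S-\ell-u$. Then
$$z(S^+)=z_N-s_0\ell-s_1\ell-s_0u+O(N+1)=O(N+1).$$
Since $N-1\geqslant5$, the terms $S_2,S_3,S_4$ are unchanged, and $S^+$ is admissible. We now repeat the argument with $N+1$ in place of $N$, and so on. Each component of $S$ is changed at most twice, so the process converges. \qed

\subsection{Classification of deformations.}

From now on $S$ is an admissible solution of the master equation. For a vector space $Y$ we denote by $Y[[t]]$ the space of formal series with coefficients in $Y$.

\begin{Defi}\label{def-def}
A {\em contact deformation} of $S$ is an even $G$-invariant solution $S'\in S+t\Fc[[t]]$ of the master equation, of ghost number 0, such that $S'-S=O(4)$ and the class of $S'_4-S_4$ in $H^0(\Fc_4)[[t]]$ lies in $M_4[[t]]$. Contact deformations modulo $t^r$ are defined in the same way.

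An {\em equivalence} is a transformation $\exp\,(w,-)$, where $w\in t\Fc[[t]]$ is odd, $G$-invariant, of ghost number $-1$, and $w=O(4)$.
\end{Defi}

Equivalences are local redefinitions of the fields and gauge parameters. They form a group, which fixes $Z$ and acts on contact deformations.

\begin{thm}\label{thm-class}
Let $S'$ be a contact deformation of $S$, and let $n\geqslant4$.

(a) If $S''$ is a contact deformation with $S''-S'=O(n)$, then the class of $S''_n-S'_n$ lies in $tI_n[[t]]$.

(b) For every $\ell\in tI_n[[t]]$ there is a contact deformation $S''=S'+\ell+O(n+1)$.

(c) The class in (a) vanishes if and only if $S''-g(S')=O(n+1)$ for some equivalence $g$.
\end{thm}

Thus a contact deformation is obtained, up to equivalence, by choosing successively an arbitrary element of $tI_4[[t]]$, an arbitrary element of $tI_5[[t]]$, and so on.

\vskip .2cm

\pf (a) Put $\Delta=S''-S'$. Subtracting the two master equations in degrees $n$ and $n+1$, we get $s_0\Delta_n=0$ and $s_1\Delta_n+s_0\Delta_{n+1}=0$. The class of $\Delta_n$ is a contact vertex, by definition for $n=4$ and by Proposition \ref{prop-edge} for $n\geqslant5$. By the injectivity of $e$ it is annihilated by $d$. So it lies in $tI_n[[t]]$ by Lemma \ref{lem-sub}(b).

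\vskip .2cm

(b) Since $d\ell=0$, we have $s_1\ell=-s_0u$ for a $G$-invariant $u\in t\Fc_{n+1}[[t]]$. For $T=S'+\ell+u$ we then have $z(T)=O(n+2)$, and $n+2\geqslant6$.

Conditions (A1) and (A2) for $T$ are the same as for $S$. Further, $T_4-S_4$ is the sum of a functional without ghosts and an $s_0$-exact one. So $\iota_\xi(T_4-S_4)=s_0w_3$ with $w_3$ of degree 3, and (A3) holds for $T$ with $w+w_3$ in place of $w$.

We can therefore run the proof of Theorem \ref{thm-noether} for $T$. The operators $s_0$, $s_1$, $\iota_\xi$ do not depend on $t$, so Propositions \ref{prop-edge} and \ref{prop-linear} apply to each coefficient in $t$. As $z(T)$ is divisible by $t$, all the corrections can be taken divisible by $t$. They have degrees $\geqslant n+1$, and the result is the required $S''$.

\vskip .2cm

(c) If $\Delta_n=s_0w$, we take $g=\exp\,(\pm w,-)$. For the converse, it is enough to show that if $g(S')-S'=O(n)$, then the component of degree $n$ of this difference is $s_0$-exact. Let $g=\exp\,(w,-)$ with $w=O(m)$, $m\geqslant4$. Then $g(S')-S'=\pm s_0w_m+O(m+1)$, which proves the claim for $m\geqslant n$. If $m<n$, then $s_0w_m=0$, so $w_m=s_0v$ by Proposition \ref{prop-edge}. The equivalence $g_1$ generated by $(S',v)$ fixes $S'$, by \eqref{eq-bianchi}. Replacing $g$ by $gg_1^{-1}$, we increase $m$ without changing $g(S')$. We conclude by induction. \qed

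\begin{cor}\label{cor-lift}
Every contact deformation modulo $t^r$ is the reduction of a contact deformation.
\end{cor}

\pf Let $\bar S$ be the given deformation modulo $t^r$. Suppose that $S'$ is a contact deformation with $\bar S-S'=O(n)$ modulo $t^r$; for $n=4$ we take $S'=S$. The proof of Theorem \ref{thm-class}(a) is valid modulo $t^r$, so $\bar S_n-S'_n\equiv\ell+s_0w$ with $\ell\in tI_n[[t]]$ and a $G$-invariant $w\in t\Fc_n[[t]]$. Applying part (b) and then the equivalence generated by $\pm w$, we change $S'$ only in degrees $\geqslant n$ and achieve $\bar S-S'=O(n+1)$ modulo $t^r$. It remains to pass to the limit in $n$. \qed

\subsection{Maximal supersymmetry.}

Let now $S$ be $\Nc=4$ Yang--Mills theory or $\Nc=8$ supergravity, see Examples \ref{exas}. In both cases the lowest helicity in $W$ is $-\Nc/4$. We use the usual notation $\langle ij\rangle$, $[ij]$ for the $2\times2$ minors of $\lambda$ and $\tl$.

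The quartic linearized invariants of these theories are well known \cite{EFK2, EHM}. In the notation of the proof of Theorem \ref{thm-van}, they include
\begin{equation}\label{eq-quartic}
\ell_f=f\cdot\left(\frac{[34]}{\langle12\rangle}\right)^{\Nc/2}\prod_{A,\alpha}Q^A_\alpha\cdot 1 .
\end{equation}
Here $f$ is any permutation invariant polynomial in the Mandelstam variables, with values in $(\ken^{\otimes4})^K$ for Yang--Mills theory and in $\CC$ for supergravity. These are the vertices $D^{2k}F^4$ and $D^{2k}R^4$. Theorem \ref{thm-class}(b) gives the following.

\begin{cor}\label{cor-quartic}
For any sequence $f_1,f_2,\dots$ of such polynomials there is a local solution of the master equation of the form $S+\sum_kt^k\ell_{f_k}+O(5)$. \qed
\end{cor}

We finish by showing that, for these two theories, the conditions on the low degree terms in Definition \ref{def-def} can be omitted for first order deformations with sufficiently many derivatives.

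Put $\sigma=1$ for Yang--Mills theory, $\sigma=0$ for supergravity, and $\kappa=2+2\sigma$. We define a grading of $\Sym(J)$, called the {\em order}. The $\partial_\mu$ have order 1, the bosonic fields have order $\sigma$, and the fermionic fields have order $\sigma+\frac12$. The ghosts $\gamma$, $c$, $\eps$ have orders $\sigma-1$, $-1$, $-\frac12$, and the ghosts of local Lorentz rotations have order 0. The orders of $\Phi^a$ and $\Phi^*_a$ add up to $\kappa$.

For Yang--Mills theory the order is the mass dimension of the Lagrangian density. For supergravity it is the number of derivatives, with a pair of fermions counted as one derivative. The action $S$ has order $\kappa$, and the antibracket lowers the order by $\kappa$. An element of $V$ of type $(a,b)$ has order $\sigma+(a+b)/2$. All the basis elements of $\Gamma$ have order $\leqslant0$.

\begin{lem}\label{lem-low}
In each order $>4$ the following holds.

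(a) On $L$-invariants, $e:M_n\to H^0(\Fc_n)$ is surjective and $e:C^1_n\to H^1(\Fc_{n+1})$ is injective, for all $n$.

(b) $M_n^L=0$ for $n\leqslant2$, and $I_3=0$.
\end{lem}

\pf (a) It is enough to show that the terms of \eqref{eq-ss} with $i=k'\geqslant1$ contain no $L$-invariants of order $>4$. Filtering $\Gamma$, we can replace these terms by $H_i(\partial;\Sym^{n'}(V))\otimes\Sym^i(\Gamma)$. By Lemma \ref{lem-koszul}, $n'\leqslant2$.

For $n'=0$ the order is at most $i\leqslant4$.

For $n'=1$ we use the complex $J_0$. It consists of free $D$-modules with generators of order $\leqslant4$. Its cohomology consists of $V$ and of a finite-dimensional module in orders $\leqslant0$, whose Koszul homology lies in orders $\leqslant 4$. By the long exact sequence, $H_\bullet(\partial;V)$ also lies in orders $\leqslant4$.

For $n'=2$ we have $i=1$. Since $X_2$ has codimension 3, the module $H_1(\partial;B_2)$ is $\on{Ext}^3_{B_2}(\Oc(X_2),B_2)\otimes\Lambda^4\pen$, see \cite[Th.~1.6.16]{BrH}. Give the variables $\lambda,\tl$ order $\frac12$. Then $\Lambda^4\pen$ has the same order as the volume form of $B_2$, so our module is the graded canonical module of $X_2$. Its only associated prime corresponds to the 5-dimensional component of $X_2$. So it embeds into the space of top forms on the dense open subset
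$$\lambda_2=x\lambda_1,\qquad\tl_1=-x\tl_2,\qquad \lambda_1\neq0,\quad\tl_2\neq0,\quad x\neq0$$
of this component (the indices label the particles). On this subset $dP$ has rank 3, so $X_2$ is smooth there. The space of top forms is
$$\CC[\lambda_1,\tl_2,x^{\pm1}]\,d^2\lambda_1\,d^2\tl_2\,dx ,$$
and its part of type $(a,b)$ has order $2+(a+b)/2$. Hence the part of type $(a,b)$ in $H_1(\partial;\Sym^2(V))$ has order $\kappa+(a+b)/2$. Contracting it with $\gamma$, $\eps$, $c$, $\omega$, we get $L$-invariants of orders $\kappa+\sigma-1$, $\kappa$, $\kappa$, $\kappa+1$ respectively. The last two occur only for $\kappa=2$. So all these orders are $\leqslant4$.

\vskip .2cm

(b) The $L$-invariants in $\Oc(X_n)$ are polynomials in the $\langle ij\rangle$ and $[ij]$. For $n\leqslant1$ they are constants, and $M_n^L$ lies in orders $\leqslant1$. On $X_2$ we have $\langle12\rangle[12]=0$. So $M_2^L$ involves only $\langle12\rangle^a$ and $[12]^a$, where $a=2|h|\leqslant\Nc/2$. Its orders are at most $2\sigma+\Nc/2=4$.

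By \eqref{eq-dim}, the complete intersection $X_3$ has two components, on which the generic ranks of $(\lambda,\tl)$ are $(2,1)$ and $(1,2)$. It is smooth at their generic points, hence reduced. Let $\ell\in I_3$ be of pure order and nonzero on the first component. There the span $A$ of $\lambda$ equals the kernel of $\tl$, and the only vectors of $\Lambda$ annihilated by $\qen$ are those of $\Lambda^{2\Nc}(A\otimes\CC^\Nc)$. Their total helicity is $-3\Nc/4+\Nc=\Nc/4$. As all the $[ij]$ vanish on this component, the restriction of $\ell$ has degree 0 in $\tl$ and therefore degree $\Nc/2$ in $\lambda$. So $\ell$ has order $3\sigma+\Nc/4=\kappa\leqslant4$. The second component is treated in the same way, the total helicity being $-\Nc/4$. \qed

\begin{thm}\label{thm-max}
Let $S$ be $\Nc=4$ Yang--Mills theory with any reductive gauge group, or $\Nc=8$ supergravity. Let $\Delta$ be an even $G$-invariant local functional of ghost number $0$ and of order $\delta>4$ such that $(S,\Delta)=0$. Then there is a $G$-invariant solution of the master equation
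$$S+t\Delta+t^2\Delta^{(2)}+t^3\Delta^{(3)}+\cdots,$$
in which $\Delta^{(r)}$ is a local functional of order $\kappa+r(\delta-\kappa)$. For Yang--Mills theory each $\Delta^{(r)}$ is a polynomial.
\end{thm}

\pf Suppose that $\Delta=O(m)$ with $m\leqslant3$. Then $s_0\Delta_m=0$, and $s_1\Delta_m$ is $s_0$-exact. By Lemma \ref{lem-low}(a), the class of $\Delta_m$ comes from some $\ell\in M_m^G$ with $d\ell=0$. By part (b), $\ell=0$. So $\Delta_m=s_0w_m$, and $\Delta-(S,w_m)=O(m+1)$. Repeating this, we write
$$\Delta=\Delta'+(S,w),\qquad\Delta'=O(4),$$
with $w$ invariant under $G$ and of order $\delta$. By Lemma \ref{lem-low}(a) the class of $\Delta'_4$ is a contact vertex. Thus $S+t\Delta'$ is a contact deformation modulo $t^2$, and Corollary \ref{cor-lift} extends it to all orders. The automorphism $\exp\,(\pm tw,-)$ of $\Fc[[t]]$, with the appropriate sign, takes this extension to a solution whose linear term is $t\Delta$.

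Give $t$ the order $\kappa-\delta$. Every step above, and in the proofs of Theorems \ref{thm-noether}, \ref{thm-class} and Corollary \ref{cor-lift}, consists in solving linear equations with homogeneous data. So all the choices can be made homogeneous, which gives the order of $\Delta^{(r)}$. Finally, in Yang--Mills theory the sum of the order and the ghost number is positive on $\partial_\mu$ and on every generator of $J$. So there are only finitely many monomials of a given order and of ghost number 0. \qed

\begin{rems}
(a) Some restriction on the order is needed. The gaugings of $\Nc=8$ supergravity begin with cubic vertices of order 1, and they are subject to a quadratic constraint \cite{dWST}. Theorem \ref{thm-max} makes no assertion about orders $\leqslant4$.

\vskip .2cm

(b) The completions preserve every reductive symmetry which acts linearly on the fields and preserves the initial data, for example the R-symmetry $SL_4$ of Yang--Mills theory. Electric-magnetic dualities do not act locally on the vector potentials, and we make no claim about them. Nor do we claim that the series converge.
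\end{rems}

\end{document}
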